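# Bounding SUM and COUNT over Inconsistent Databases: Algorithms and Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

On a database that violates its primary keys, an aggregate query is answered by the least and the greatest value it takes over all repairs. We determine the data complexity of both bounds for COUNT, and for SUM over nonnegative numbers, when the query body is any self-join-free conjunctive query. First, we show that the lower bound is computable in polynomial time if the attack graph has no strong cycle, and is NP-hard otherwise. This settles an open problem of Amezian El Khalfioui and Wijsen. We then show that the upper bound has a different boundary. It is NP-hard if the query contains one of three configurations, called crossings, triads and loaded splits. Otherwise it is computable by polynomially many minimum-cost flow computations. Both criteria can be checked in time polynomial in the size of the query.

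**Keywords:** Consistent query answering, Aggregates, Range semantics, Primary keys, Dichotomy.

## 1 Introduction

Consistent query answering is an approach to querying a database that violates its integrity constraints, in which all repairs of the database are taken into account (Arenas et al. 1999). Under primary keys, a repair keeps one tuple from each group of tuples with the same key. An aggregate query usually takes different values in different repairs. The *range semantics* (Arenas et al. 2003) therefore reports the least and the greatest of these values, which we call the *lower bound* and the *upper bound*. It has been implemented by query rewriting (Fuxman et al. 2005) and by SAT solving (Dixit and Kolaitis 2022).

Without aggregation, self-join-free conjunctive queries are well understood. Koutris and Wijsen (2017) proved that deciding whether such a query holds in every repair is either in P or coNP-complete, according to the cycles of its *attack graph*. Figueira et al. (2023) gave a simple algorithm for the tractable side.

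With aggregation, the known classifications concern rewriting. Amezian El Khalfioui and Wijsen (2024) showed that the lower bound of a SUM or COUNT query is expressible in first-order aggregate logic exactly when the attack graph is acyclic. Kolaitis et al. (2024) proved an analogue for annotated databases, and inapproximability under bag semantics in the presence of a strong cycle. For the upper bound, Amezian El Khalfioui and Wijsen (2026) characterized rewritability by a condition called κ-acyclicity.

These results do not say which queries are tractable. The complexity of range semantics for queries with joins was raised by Dixit and Kolaitis (2022), and Amezian El Khalfioui and Wijsen (2024) state the polynomial-time computability of the lower bound as an open problem. To our knowledge, no classification with respect to polynomial time was known for either bound.

In this paper, we give both classifications. The lower bound is tractable whenever the underlying Boolean problem is (Theorem 2). The reason is that the matches of a weak attack cycle fall into independent groups. In each group, either all matches can be avoided, or one must occur and any chosen one can be made the only one.

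The upper bound is harder (Theorems 3 and 4). Its tractable cases include bipartite matching and vertex-disjoint paths, and its boundary depends on which variable is summed. We identify three obstructions and show that there are no others. Both algorithms repeatedly solve a part of the query and replace it by weights.

Section 2 gives the definitions, and Section 3 treats the lower bound. Section 4 develops the structure of queries that Section 5 uses to classify the upper bound. Section 6 concludes.

## 2 Preliminaries

### 2.1 Range Semantics for Aggregate Queries

An *atom* has the form $F=R(\bar s\mid\bar t)$, where the entries are variables or constants and $\bar s$ occupies the primary key positions. We write $key(F)$ for the set of variables in $\bar s$, and $vars(F)$ for the set of all variables of $F$. A *fact* is an atom without variables, and a *database* is a finite set of facts. A *block* is a maximal set of facts with the same relation name and key. A database is *consistent* if all its blocks are singletons. A *repair* takes exactly one fact from each block.

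A *query* $q$ is a finite set of atoms with distinct relation names. Its set of variables is $V$. An *embedding* of $q$ in a database is a valuation $\theta$ of $V$ such that the database contains $\theta(q)$.

We consider two kinds of *aggregate query* $g$ with body $q$:

- $\mathrm{COUNT}$ returns the number of embeddings.
- $\mathrm{SUM}(r)$ returns the sum of $\theta(r)$ over all embeddings $\theta$. Here $r\in V$ ranges over the nonnegative rationals, written in binary, and the empty sum is $0$.

Given a database, $\mathrm{GLB}(g)$ asks for the minimum and $\mathrm{LUB}(g)$ for the maximum of $g$ over its repairs. The query is fixed, and NP-hardness is under polynomial-time Turing reductions. Grouping variables can be treated as constants, as usual.

### 2.2 Closed Sets and Attacks

A set $X\subseteq V$ is *closed under* an atom $F$ if $key(F)\subseteq X$ implies $vars(F)\subseteq X$. It is *closed* if it is closed under all atoms of $q$. Closures are computed by repeatedly *applying* an atom whose key is already present, that is, adding its variables. Let $E_F$ be the closure of $key(F)$. Atoms $F,G$ are *equivalent*, written $F\equiv G$, if $E_F=E_G$.

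The *agreement set* of two valuations is the set of variables on which they agree. Valuations $\theta,\theta'$ of $V$ are *compatible* if their agreement set is closed. Equivalently, $\theta(q)\cup\theta'(q)$ is consistent.

Let $\Gamma$ be the graph on $V$ in which two variables are adjacent if they occur in a common atom. For $P\subseteq V$, let $N(P)$ be the set of neighbours of $P$ outside $P$. An atom *touches* $P$ if it has a variable in $P$. We call $P$ *free* if $V\setminus P$ is closed, that is, if the key of every atom touching $P$ meets $P$. Unions of free sets are free.

**Lemma 1.** *Let $X$ be closed under an atom $F$, and let $P$ be a union of components of $\Gamma-X$. If $F$ touches $P$, then $key(F)$ meets $P$. In other words, $V\setminus P$ is closed under $F$.*

*Proof.* Since $vars(F)$ is a clique, it lies in $X\cup P$. If $key(F)$ missed $P$, it would lie in $X$, and so would $vars(F)$. ∎

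Let $F^+$ be the closure of $key(F)$ under $q\setminus\{F\}$. Let $D_F$ be the component of $\Gamma-F^+$ containing $vars(F)\setminus F^+$, or $\emptyset$ if that set is empty. By Lemma 1, $F^+\cup D_F$ is closed, so it contains $E_F$.

The atom $F$ *attacks* an atom $G\ne F$ if $G$ touches $D_F$. The attack is *strong* if $key(G)\not\subseteq E_F$. A cycle of attacks is *strong* if it contains a strong attack.

**Theorem 1 (Koutris and Wijsen 2017).** *Deciding whether every repair of a given database has an embedding of $q$ is in P if $q$ has no strong cycle, and is coNP-complete otherwise. If $q$ has a strong cycle, it has one of length two.*

## 3 Computing the Lower Bound

We solve a weighted problem. Each atom is declared *fixed* or *open*. An instance is a database in which the relations of the fixed atoms are consistent, together with a nonnegative rational weight for each fact. The weight of an embedding is the product of the weights of its facts. The task is to minimize, over all repairs, the total weight of the embeddings.

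Call $q$ *weak* if there is no strong cycle consisting of open atoms. The algorithm of Theorem 1 applies to the instances of a weak query. To see this, add a twin of each fixed atom, with a new relation name and a copy of its relation. Fixed atoms and their twins then attack nothing, and the attacks among open atoms do not change. An empty list of key positions can be padded with a constant.

### 3.1 Unavoidable Sets of Patterns

Let $q$ be weak and have an open atom. In the attack graph on the open atoms, choose a strongly connected component $\mathcal C$ that no edge leaves. All atoms of $\mathcal C$ have the same closure $E$. Put $U=\bigcup_{F\in\mathcal C}D_F$.

An atom is *inner* if it belongs to $\mathcal C$ or touches $U$, and *outer* otherwise. Inner atoms outside $\mathcal C$ are fixed. Let $Z$ be the set of variables outside $U$ that occur in inner atoms. Each of them occurs in an atom of $\mathcal C$ or lies in some $N(D_F)\subseteq F^+$. Hence $Z\subseteq E\setminus U$, and therefore

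$$Z\subseteq F^+\quad\text{for every }F\in\mathcal C. \tag{1}$$

**Definition 1.** A *pattern* $e$ is the restriction to $E\cap(Z\cup U)$ of an embedding of the inner atoms. Its weight $w(e)$ is the total weight of the embeddings of the inner atoms that extend it. It *uses* the facts $e(F)$, $F\in\mathcal C$, and their blocks.

A *selection* is a repair of the relations of $\mathcal C$. It *realizes* a pattern if it contains all facts that the pattern uses. A set of patterns is *unavoidable* if every selection realizes one of its members.

Let $\rho$ be a repair of the outer relations and $z$ a valuation of $Z$. Let $\lambda_\rho(z)$ be the total weight of the valuations of $V\setminus U$ that extend $z$ and embed the outer atoms in $\rho$. Let $\Omega_z$ be the set of patterns extending $z$, and let $\Omega_\rho$ be the union of the $\Omega_z$ with $\lambda_\rho(z)>0$. The repair determined by $\rho$ and a selection $\sigma$ has total weight

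$$\sum_{e\in\Omega_\rho\text{ realized by }\sigma}\lambda_\rho(e|_Z)\,w(e). \tag{2}$$

Below, $\Omega$ is any one of the sets $\Omega_z$ or $\Omega_\rho$. Its *components* are those of the graph in which two patterns are adjacent if they use a common block.

**Example 1.** Let $q=\{R(x\mid y),S(y\mid x)\}$, and suppose that every fact is used by a pattern. The patterns are the edges of a bipartite graph. A selection makes each vertex point to a neighbour, and realizes the edges whose ends point to each other. A component is unavoidable exactly when it is a tree. In a tree, any chosen edge can be made the only realized one.

We show that the general case behaves in the same way.

**Lemma 2.** *Let $e,e'\in\Omega$ use a common block $b$, and let them be realized by $\sigma$ and $\sigma'$, respectively.*

*(i) If $\sigma=\sigma'$, then $e=e'$.*

*(ii) If $\sigma$ and $\sigma'$ differ only at $b$, then $e$ and $e'$ agree on $Z$.*

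*Proof.* Let $F\in\mathcal C$ be the atom of $b$. Extend $e,e'$ to embeddings of the inner atoms, and then to $V$. For $\Omega_\rho$, use embeddings of the outer atoms in $\rho$. For $\Omega_z$, give all remaining variables the same dummy value.

The agreement set of the extensions contains $key(F)$. In case (i) it is closed, so it contains $E$. In case (ii) it is closed under $q\setminus\{F\}$, so it contains $F^+$, and (1) applies. ∎

Families of events with property (i) are the *extremal* instances of the Lovász local lemma (see Guo et al. 2019). The next proof changes one block at a time, an argument also used for Boolean queries by Koutris and Wijsen (2017) and Figueira et al. (2023).

**Lemma 3.** *Every minimal unavoidable set $M\subseteq\Omega$ is a component of $\Omega$, and all its members agree on $Z$.*

*Proof.* By minimality, for each $m\in M$ there is a selection $\sigma_m$ realizing $m$ and no other member of $M$. Also $M$ is connected, since selections avoiding two parts with disjoint blocks could be combined. We measure the distance between selections by the number of blocks on which they differ.

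Suppose that $e\in\Omega\setminus M$ shares a block with $m\in M$. Among the selections realizing $e$, take $\sigma$ closest to $\sigma_m$. It realizes some $m'\in M$. By Lemma 2(i), $m'$ shares no block with $e$, so $m'\ne m$. Thus $\sigma$ differs from $\sigma_m$ on a block of $m'$. Switching that block to the choice of $\sigma_m$ keeps $e$ realized and reduces the distance, a contradiction. So $M$ is a component.

Now suppose that $m,m_0\in M$ disagree on $Z$. Consider the selections that realize exactly one member of $M$, that member agreeing with $m_0$ on $Z$. The selection $\sigma_{m_0}$ is one of them. Take such a $\sigma$ closest to $\sigma_m$, and let $e$ be the member it realizes.

Since $e\ne m$, we can switch a block $b$ of $e$ to a different choice made by $\sigma_m$. The new selection does not realize $e$, so every member of $M$ that it realizes uses $b$. There is such a member, because $M$ is unavoidable. By Lemma 2 it is unique and agrees with $e$ on $Z$. This contradicts the choice of $\sigma$. ∎

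In particular, the unavoidable components are exactly the minimal unavoidable sets. Define

$$\mu(z)=\sum_M\ \min_{e\in M}w(e),$$

where $M$ ranges over the unavoidable components of $\Omega_z$.

**Lemma 4.** *For every $\rho$, the minimum of (2) over all selections is $\sum_z\lambda_\rho(z)\mu(z)$. The function $\mu$ is computable in polynomial time.*

*Proof.* Different components of $\Omega_\rho$ use different blocks, so they can be minimized separately. An avoidable component contributes $0$. An unavoidable component $M$ is minimal and lies in one $\Omega_z$. The selections $\sigma_m$ show that it contributes $\lambda_\rho(z)\min_{e\in M}w(e)$. By Lemma 3, these sets $M$ are exactly the unavoidable components of the $\Omega_z$ with $\lambda_\rho(z)>0$. This proves the formula.

There are polynomially many patterns, so it remains to test whether a component $M$ of $\Omega_z$ is unavoidable. Suppose first that a block used by some $m\in M$ contains a fact used by no member of $M$. Then $M$ is avoidable, since otherwise we could switch $\sigma_m$ to that fact and realize nothing.

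In the remaining case, extend each $e\in M$ to an embedding of the inner atoms, and then by the dummy value to a valuation $\theta_e$ of $V$. Consider the database $\bigcup_{e\in M}\theta_e(q)$. Its blocks in the relations of $\mathcal C$ are exactly the blocks used by $M$, and its other relations are consistent. Each of its embeddings restricts to a pattern in $\Omega_z$ using those blocks, hence to a member of $M$. So $M$ is unavoidable if and only if every repair of this database has an embedding. Theorem 1 decides this in polynomial time. ∎

### 3.2 Transformation to a Query with Fewer Open Atoms

For $X\subseteq Z$, let $X^*$ be the closure of $X$ under the inner atoms.

**Definition 2.** The query $q'$ consists of the outer atoms and, for each $X\subseteq Z$, a new fixed atom with key $X$ and variables $X^*\cap Z$. The relation of the new atom is the projection of $\{z:\mu(z)>0\}$. For $X=Z$, the fact $z$ has weight $\mu(z)$. All other new facts have weight $1$.

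The new relations are consistent. Indeed, fix any selection. Every $z$ with $\mu(z)>0$ extends to a pattern that it realizes. So all these $z$ extend to embeddings of the inner atoms in one consistent database, and two of them that agree on $X$ agree on $X^*\cap Z$. By Lemma 4, the new instance has the same minimum as the old one.

**Lemma 5.** *The query $q'$ is weak.*

*Proof.* Let $\mathcal O$ be a set of outer atoms, and let $S\subseteq V\setminus U$ be closed under $\mathcal O$ and the new atoms. Then $S\cup(S\cap Z)^*$ is closed under $\mathcal O$ and the inner atoms, and it adds only variables of $U$ to $S$. Conversely, a set closed under the inner atoms is closed under the new ones. Thus, for an open outer atom $G$, the sets $E_G$ and $G^+$ computed in $q'$ are the old sets minus $U$. It suffices to show that $D_G$ does not grow, since then each strong cycle of open atoms in $q'$ is one in $q$.

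All new edges of $\Gamma$ lie inside $Z$. So it is enough to prove that if $D_G$ contains some $a\in Z$, then $Z\subseteq G^+\cup D_G$. The latter set is closed and $Z\subseteq E$. Hence we need only find $F\in\mathcal C$ whose key lies in $G^+\cup D_G$.

If $a$ occurs in an atom $F\in\mathcal C$, this $F$ will do. Otherwise $a\in N(D_F)$ for some $F\in\mathcal C$. If $G^+$ misses $D_F$, then $D_F\subseteq D_G$, so $F$ touches $D_G$ and again will do. Suppose finally that $G^+$ meets $D_F$. The set $V\setminus D_F$ contains $key(G)$ and is closed under all atoms except $F$. So $F$ is applied in computing $G^+$, and $key(F)\subseteq G^+$. ∎

**Theorem 2.** *Let $g$ be a COUNT or SUM query with body $q$. If $q$ has no strong cycle, then $\mathrm{GLB}(g)$ is solvable in polynomial time, even with arbitrary nonnegative rational weights on the facts. Otherwise $\mathrm{GLB}(g)$ is NP-hard.*

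*Proof.* Declare all atoms open. For $\mathrm{SUM}(r)$, choose an atom containing $r$ and multiply the weight of each of its facts by the value of $r$ in that fact. Apply Definition 2 until no open atom remains. This takes at most $|q|$ polynomial-time rounds. There is then a single repair, which we evaluate.

If there is a strong cycle, hardness follows from Theorem 1. The lower bound of COUNT is positive exactly when every repair has an embedding. The same holds for $\mathrm{SUM}(r)$ after the values in the positions of $r$ are injectively renamed to positive integers. ∎

With integer weights, Theorem 2 covers bag semantics, and so completes the hardness result of Kolaitis et al. (2024) to a dichotomy. It also holds under the convention of Amezian El Khalfioui and Wijsen (2024), in which a special symbol is returned when some repair has no embedding. This needs one more use of Theorem 1.

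## 4 Regions and Stems

The upper bound is the maximum total value of a set of pairwise compatible embeddings. It does not matter here which atom enforces a dependency, so we need a variant of attacks that treats equivalent atoms together.

### 4.1 Regions

**Definition 3.** Let $F^\circ$ be the closure of $key(F)$ under the atoms not equivalent to $F$. The atom $F$ is *active* if $vars(F)\not\subseteq F^\circ$. Its *region* $Q_F$ is then the component of $\Gamma-F^\circ$ containing $vars(F)\setminus F^\circ$. An active atom $F$ *reaches* an atom $G\not\equiv F$ if $key(G)$ meets $Q_F$.

A region is never free. By Lemma 1,

$$\text{if }H\text{ touches }Q_F\text{ and }key(H)\text{ misses }Q_F,\text{ then }H\equiv F. \tag{3}$$

A set $S$ *respects* $F$ if $F^\circ\subseteq S$ implies $vars(F)\subseteq S$. If $S$ is closed under $F$, then it respects $F$.

**Lemma 6.** *A set that respects all active atoms is closed.*

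*Proof.* Suppose that $S$ is not closed under $F$, and choose such an $F$ with $E_F$ minimal. The atoms applied in computing $F^\circ$ have closures strictly inside $E_F$, so $F^\circ\subseteq S$. Hence $F$ is active and is not respected. ∎

**Lemma 7.** *Let $F$ be active and reach $G$.*

*(i) $F$ reaches every $G'\equiv G$.*

*(ii) If $G$ is active and does not reach $F$, then $Q_G\subsetneq Q_F$.*

*Proof.* (i) Suppose that $key(G')$ misses $Q_F$. If $E_F\not\subseteq E_G$, no atom equivalent to $F$ is applied in computing $E_G$ from $key(G')$. By (3), $E_G$ then misses $Q_F$, a contradiction.

Otherwise $E_F\subsetneq E_G$. Since $N(Q_F)\subseteq E_F$, Lemma 1 shows that $E_F\cup(V\setminus Q_F)$ is closed. It contains $key(G')$ and hence $key(G)$. But $key(G)\subseteq Q_F\cup F^\circ$, so $key(G)\subseteq E_F$, again a contradiction.

(ii) Suppose that $F^\circ$ meets $Q_G$. As $key(F)$ misses $Q_G$, (3) shows that some $H\equiv G$ is applied in computing $F^\circ$. Then $E_G\subsetneq E_F$, so computing $E_G$ from $key(H)$ applies no atom equivalent to $F$. This gives $E_G\subseteq F^\circ$, although $key(G)$ meets $Q_F$.

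Hence $Q_G$ misses $F^\circ$. It is connected and has a neighbour in $key(G)\cap Q_F$. So it is contained in $Q_F$, and that neighbour makes the inclusion strict. ∎

### 4.2 Stems

**Definition 4.** A *class* is an equivalence class of active atoms. Its *closure* $E$ is the common closure of their keys. Its *stems* are the inclusion-minimal sets among the $F^\circ$, for $F$ in the class.

Stems are the pseudo-closed sets of Guigues and Duquenne (1986), though we use no result about these. Each stem has closure $E$, and is closed under every atom whose closure differs from $E$.

**Lemma 8.** *Let $A$ be a stem of a class with closure $E$. Every component $X$ of $\Gamma-A$ that meets $E$ is the region of an atom of the class. For further distinct stems $B,C$ of the class, the following hold.*

*(i) Every such $X$ has a neighbour in $A\setminus B$.*

*(ii) The nonempty set $B\setminus A$ lies in one component of $\Gamma-A$, denoted $Q(A,B)$.*

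*(iii) The set $A\cap B$ is closed, and $Q(A,B)\cup Q(B,A)$ is free.*

*(iv) If $Q(B,A)\ne Q(B,C)$, then $Q(B,C)\subsetneq Q(A,B)=Q(A,C)$.*

*Proof.* The set $V\setminus X$ contains $A$ but not $E$, so it is not closed. Hence some atom $G$ touches $X$ and has $key(G)\subseteq A$. Since $A$ is not closed under $G$, we have $E_G=E$. Then $G^\circ\subseteq A$, so $G$ is active. By minimality $G^\circ=A$, and thus $Q_G=X$.

(i) If $key(G)\subseteq B$, then $A=G^\circ\subseteq B$, which is impossible. A variable of $key(G)\setminus B$ is the required neighbour.

(ii) Write $B=H^\circ$. As in (i), the clique $key(H)\setminus A$ is nonempty, so it lies in one component $X'$. By Lemma 1, $A\cup X'$ is closed under the atoms inequivalent to $H$. So it contains $B$.

(iii) The set $A\cap B$ is closed under the atoms whose closure is not $E$. If $E_H=E$ and $key(H)\subseteq A\cap B$, then $H^\circ\subseteq A\cap B$. By minimality $H$ is not active, so $vars(H)\subseteq A\cap B$. Thus $A\cap B$ is closed. By (ii), $Q(A,B)\cup Q(B,A)$ has all its outside neighbours in $A\cap B$, and it misses $A\cap B$. Lemma 1 shows that it is free.

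(iv) The component $Q(B,C)$ misses $A$, since $A\subseteq B\cup Q(B,A)$. By (i) it has a neighbour in $B\setminus A\subseteq Q(A,B)$. Hence $Q(B,C)\subsetneq Q(A,B)$. It contains $C\setminus B$, which therefore lies in $C\setminus A$. So $Q(A,C)=Q(A,B)$. ∎

We say that $B$ *separates* $A$ from $C$ if $Q(B,A)\ne Q(B,C)$. A set of variables is *loaded*, for a class with closure $E$, if it contains a variable outside $E$ or the summed variable $r$. For COUNT, only the first alternative applies.

**Definition 5.** The *obstructions* of an aggregate query are the following.

- A *crossing* is a pair of inequivalent active atoms that reach each other.
- A *triad* is a set of three stems of one class, none of which separates the other two.
- A *loaded split* consists of stems $A,B,C$ of one class such that $Q(B,A)$ and $Q(B,C)$ are distinct and both loaded.

The name triad follows Freire et al. (2015), where a similar configuration separates flow problems from hard problems for resilience.

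**Example 2.** The query $\{R(x\mid y),S(z\mid y)\}$ has a crossing. The query $\{R(x\mid y),S(y\mid z),T(z\mid x)\}$ has the triad $\{x\},\{y\},\{z\}$. Now consider

$$R(y\mid x),\quad S(x\mid y),\quad T(x\mid z),\quad T'(z\mid x),\quad T''(z,v\mid{}).$$

There is one class, with closure $\{x,y,z\}$. The stem $\{x\}$ separates $\{y\}$ from $\{z\}$, and the two components are $\{y\}$ and $\{z,v\}$. So $\mathrm{SUM}(y)$ has a loaded split, whereas COUNT, $\mathrm{SUM}(x)$ and $\mathrm{SUM}(z)$ have no obstruction.

**Lemma 9.** *The stems of a class without a triad can be numbered $A_1,\dots,A_m$ so that the sets $L_i=Q(A_i,A_1)$ satisfy $L_2\subseteq\dots\subseteq L_m$ and, for $i\ge2$,*

$$Q(A_i,A_j)=L_i\ \text{ if }j<i,\qquad Q(A_i,A_j)\ne L_i\ \text{ if }j>i.$$

*Proof.* Assume $m\ge2$, and choose stems $A_1,A'$ maximizing $|Q(A_1,A')|$. By Lemma 8(iv), $A_1$ separates no stem from $A'$. Hence it separates no two stems.

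Of any two other stems, one of them, say $B$, must then separate $A_1$ from the other, say $C$. Lemma 8(iv) gives $Q(B,A_1)\subsetneq Q(C,B)=Q(C,A_1)$. Now number the other stems $B$ by increasing size of $Q(B,A_1)$. ∎

## 5 Computing the Upper Bound

### 5.1 When the Upper Bound Is Tractable

Assume that there is no obstruction. Order the classes $\mathcal C_1,\dots,\mathcal C_s$ by nondecreasing size of their largest region. By Lemma 7, no atom reaches an atom of a later class. We eliminate the classes in this order, changing the data but not the query.

An instance now consists of a database and a nonnegative weight function $w_v$ for each variable $v$. An embedding $\theta$ has weight $\prod_v w_v(\theta(v))$. The *optimum* is the maximum total weight of a set of pairwise compatible embeddings. An instance is *at stage $k$* if:

- **(I1)** The agreement set of any two embeddings respects all atoms of $\mathcal C_1,\dots,\mathcal C_{k-1}$.
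- **(I2)** The function $w_v$ is identically $1$, unless $v=r$ or $v$ lies outside the closures of $\mathcal C_k,\dots,\mathcal C_s$.

Fix an instance at stage $k\le s$. Let $E$ be the closure of $\mathcal C_k$ and $Y$ the intersection of its stems. Let $U$ be the union, over all its stems $A$, of the components of $\Gamma-A$ that meet $E$.

**Lemma 10.**

*(i) $E\setminus U=Y$ and $N(U)\subseteq Y$.*

*(ii) If there are several stems, then $U$ is connected and free.*

*(iii) No atom of a later class touches $U$. The closure $E'$ of a later class satisfies $E'\cap U\subseteq E$, and it misses $U$ if there are several stems.*

*Proof.* (i) A variable of $E$ outside some stem lies in $U$, while $Y$ misses $U$. Every variable of $N(U)$ lies in a stem, hence in $E\setminus U$.

(ii) By Lemma 8(i), each component contributed by $A$ is adjacent to $Q(B,A)$, for every other stem $B$. So $U$ is connected. The set $Y$ is closed by Lemma 8(iii), so $U$ is free by (i) and Lemma 1.

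(iii) By Lemma 8, $U$ is a union of regions of $\mathcal C_k$. So later keys miss $U$, and (3) gives the first claim. The set $E\cup(V\setminus U)$ is closed by (i) and Lemma 1, so it contains $E'$. With several stems, $V\setminus U$ is itself closed. ∎

Call the connected components $P$ of $U$ its *parts*. Every stem lies in $Y\cup P$ for each part $P$, because either $Y$ is the only stem or $U$ is the only part.

Let $z$ be a valuation of $N(P)$. A *local embedding* for $(P,z)$ extends $z$ to $P$ and maps all atoms touching $P$ into the database. Its weight is the product of the weights of its values on $P$. A set of local embeddings is *admissible* if any two that agree on $A\cap P$, for some stem $A$, agree on $E\cap P$. Let $\mu_P(z)$ be the maximum total weight of an admissible set.

**Lemma 11.** *The value $\mu_P(z)$ is computable in polynomial time.*

*Proof.* Let $\Omega$ be the set of restrictions of local embeddings to $E\cap P$. Let $w(e)$ be the total weight of the local embeddings extending $e$. We need a maximum-weight subset of $\Omega$ whose members differ pairwise on $A\cap P$ for every stem $A$. With one stem, $A\cap P$ is empty, and we take a heaviest element, if there is one.

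Otherwise number the stems as in Lemma 9, and put $R_i=Q(A_i,A_{i+1})$. Let $t\le m-1$ be largest such that none of $L_2,\dots,L_t$ is loaded. For $t<i<m$, the set $L_i\supseteq L_{t+1}$ is loaded. As there is no loaded split, $R_i$ is not loaded.

Build a layered network whose nodes are the pairs $(i,e|_{A_i\cap P})$. For each $e\in\Omega$ and $i<m$, add an arc from the node of $e$ in layer $i$ to its node in layer $i+1$. The arc has weight $w(e)$ if $i=t$, and weight $0$ otherwise. Thus each $e$ gives a path of weight $w(e)$ through all layers.

For the converse we use splicing. Let $e,f\in\Omega$ agree on $A_i\cap P$, and let $X\subseteq P$ be a component of $\Gamma-A_i$ that is not loaded. Then $X\subseteq E$, and its variables have weight $1$ by (I2). Every atom touching $X$ has its variables in $X\cup A_i$. So overwriting the values on $X$ by those of $f$ maps the local embeddings extending $e$ bijectively, and with equal weights, onto those extending the overwritten $e$. The result is therefore a member of $\Omega$ of weight $w(e)$.

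Take any path through all layers, with arcs coming from $e_1,\dots,e_{m-1}$. Start with $e_t$.

1. For $i=t,t-1,\dots,2$, overwrite $L_i$ by $e_{i-1}$. This changes no $A_j$ with $j\ge i$. Since $A_{i-1}\subseteq A_i\cup L_i$, it gives the node of the path in layer $i-1$.
2. For $i=t+1,\dots,m-1$, overwrite $R_i$ by $e_i$. This changes no $A_j$ with $j\le i$, and gives the node of the path in layer $i+1$.

Each step is a splicing. We obtain a member of $\Omega$ with the same nodes and weight as the path. Hence $\mu_P(z)$ is the maximum weight of a set of vertex-disjoint paths through all layers, which is a minimum-cost flow problem. ∎

With two stems this is bipartite matching, as in the "lhs marriage" rule of Livshits et al. (2020) for repairing a single table.

**Lemma 12.** *An instance at stage $k$ can be transformed in polynomial time into an instance at stage $k+1$ with the same optimum.*

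*Proof.* *Construction.* For each part $P$ and each $z$ with $\mu_P(z)>0$, extend $z$ by giving all variables of $P$ one new constant $c_{P,z}$. Replace the relations of the atoms touching $P$ by their images under these valuations.

Reset the weights on $P$ to $1$. If some $v\in P$ equals $r$ or lies outside all later closures, choose one such $v$ and set $w_v(c_{P,z})=\mu_P(z)$. If there is no such $v$, Lemma 10(iii) shows that there is one stem and that $P\subseteq E$. As $r\notin P$, the old weights on $P$ were $1$. Thus $\mu_P(z)\le1$, and its nonzero values equal $1$, so no weight is needed. In both cases (I2) holds at stage $k+1$.

An *outer embedding* is a valuation $o$ of $V\setminus U$ that embeds the atoms not touching $U$ and has $\mu_P(o|_{N(P)})>0$ for all $P$. Give it weight

$$\prod_{v\notin U}w_v(o(v))\ \prod_P\mu_P(o|_{N(P)}).$$

Each part is connected, so a new embedding is constant on it. Hence restriction is a weight-preserving bijection from the new embeddings to the outer embeddings.

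*Condition (I1).* Let $S$ be the agreement set of two new embeddings, and let $G$ belong to one of $\mathcal C_1,\dots,\mathcal C_k$, with $G^\circ\subseteq S$. We show that $vars(G)\subseteq S$.

- If $G\in\mathcal C_k$, then $Y\subseteq S$. So $U\subseteq S$, and hence $E\subseteq S$.
- If $G$ is earlier and touches a part $P$, then $key(G)$ meets $P$ by (3). The two embeddings use the same $c_{P,z}$, so they agree on $P\cup N(P)\supseteq vars(G)$.
- If $G$ is earlier and does not touch $U$, replace each $c_{P,z}$ by one fixed local embedding for $(P,z)$. This gives two old embeddings that agree on $S$. By the old (I1) they agree on $vars(G)$, where nothing was replaced.

*The optimum.* Call a set of outer embeddings *good* if all its pairwise agreement sets are closed under the atoms of the later classes. By the new (I1) and Lemma 6, the new optimum is the maximum weight of a good set.

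Take a set of pairwise compatible old embeddings of positive weight, and group it by restriction to $V\setminus U$. Within a group, two members that agree on $A\cap P$ agree on $A\subseteq Y\cup P$, and hence on $E$. So the restrictions of a group to each $P\cup N(P)$ form an admissible set. The common restriction of the group is therefore an outer embedding whose weight is at least that of the group. These outer embeddings form a good set.

Conversely, take a good set, and fix an optimal admissible set for every $(P,z)$. Extend each member of the good set by all combinations of local embeddings from the corresponding admissible sets. This preserves the total weight. Let $S$ be the agreement set of two of the resulting old embeddings. It respects the later classes because the set is good, and the earlier classes by (I1).

If $F\in\mathcal C_k$ and $F^\circ\subseteq S$, then $S$ contains a stem, and so contains $Y$. For each part, the two local embeddings therefore come from the same admissible set, and they agree on $E\cap P$. Thus $E\subseteq S$, and $S$ respects $F$. By Lemma 6, the embeddings are compatible. ∎

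**Theorem 3.** *If $g$ has no obstruction, then $\mathrm{LUB}(g)$ is solvable in polynomial time.*

*Proof.* Take all weights to be $1$, except that $w_r(a)=a$ for $\mathrm{SUM}(r)$. This is an instance at stage $1$ whose optimum is the upper bound. Apply Lemma 12 $s$ times. At stage $s+1$, all embeddings are pairwise compatible by Lemma 6, and we add up their weights. ∎

### 5.2 When the Upper Bound Is Intractable

Our reductions store tuples of source attributes in the variables, in the manner of the fact-wise reductions used by Livshits et al. (2020). We must also ensure that the join creates no unintended embeddings.

Let $T$ be a finite set of tuples. Assign to each attribute $\alpha$ a nonempty connected set $X_\alpha\subseteq V$, its *carrier*. Two attributes are *linked* if their carriers intersect or are adjacent. For $t\in T$, let $\theta_t(v)$ be the restriction of $t$ to the attributes whose carriers contain $v$, regarded as a constant. We use the database $\bigcup_{t\in T}\theta_t(q)$.

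**Lemma 13.** *Suppose that $T$ contains every tuple whose projections to single attributes and to linked pairs all occur in $T$. Then $t\mapsto\theta_t$ is a bijection from $T$ to the embeddings. Moreover, $\theta_t$ and $\theta_{t'}$ are compatible if and only if their difference set $\bigcup\{X_\alpha:t_\alpha\ne t'_\alpha\}$ is free.*

*Proof.* On the variables of any one atom, an embedding agrees with some $\theta_t$. Since $X_\alpha$ is connected, all its variables therefore hold the same value of $\alpha$. Some atom touches both carriers of a linked pair, so the values of such a pair occur together in $T$. The resulting tuple is in $T$ by assumption. The last claim is the definition of compatibility. ∎

For COUNT, the upper bound is thus the largest size of a pairwise compatible subset of $T$. For $\mathrm{SUM}(r)$, we may assign a positive integer weight $\omega(c)$ to each value $c$ of $r$. We rename these values to distinct rationals in the intervals $[\omega(c),\,\omega(c)+1/(|T|+1))$. The integer part of the upper bound is then the largest weight of such a subset. The weights are $1$ unless stated otherwise.

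**Theorem 4.** *If $g$ has an obstruction, then $\mathrm{LUB}(g)$ is NP-hard.*

*Proof.* We treat the three obstructions in turn.

**Crossings.** Let $F,G$ be a crossing, named so that $E_G\not\subseteq E_F$. Let $W$ be the component of $\Gamma-E_F$ containing $key(G)\setminus E_F$. It is free by Lemma 1. Since $key(G)\subseteq Q_F\cup F^\circ$, we have $W\subseteq Q_F$. Also $W$ intersects or is adjacent to $Q_G$.

The closed set $V\setminus W$ does not contain $key(G)$, so the key of every $H\equiv G$ meets $W$. By Lemma 7(i), the key of every $H\equiv F$ meets $Q_G$. Together with (3), these facts show that $Q_G\cup W$ and $Q_G\cup Q_F$ are free.

We reduce from satisfiability of CNF formulas in which each clause is either all positive or all negative (Garey and Johnson 1979). Let $T$ consist of the triples $(c,p,b)$ in which clause $c$ contains variable $p$ and has sign $b$. The carriers of $c,p,b$ are $W,Q_G,Q_F$, respectively. The attribute $c$ is linked to the other two, so Lemma 13 applies. Two distinct triples have the following difference sets.

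| Triples | Difference set | Free |
|---|---|---|
| same clause | $Q_G$ | no |
| same variable, opposite signs | $Q_F$ | no |
| same variable and sign | $W$ | yes |
| different clauses and variables | $Q_G\cup W$ or $Q_G\cup Q_F$ | yes |

So there is a pairwise compatible set with as many triples as there are clauses if and only if the formula is satisfiable.

**Triads.** Let $A,B,C$ be a triad, and put

$$X_1=Q(A,B)=Q(A,C),\quad X_2=Q(B,A)=Q(B,C),\quad X_3=Q(C,A)=Q(C,B).$$

By Lemma 8, these are regions, so none of them is free. By the same lemma, any two of them intersect or are adjacent, and have a free union.

Let $T$ be the set of triangles of a tripartite graph, with carrier $X_i$ for the vertex in the $i$th side. Lemma 13 applies. Two distinct triangles are incompatible exactly when they differ in one vertex only, that is, when they share an edge. The upper bound therefore tells whether the edges can be partitioned into triangles. This problem is NP-complete for tripartite graphs (Colbourn 1984).

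**Loaded splits.** Let $L=Q(B,A)$ and $R=Q(B,C)$ be distinct and loaded. Put $X_p=Q(C,B)$ and $X_h=Q(A,B)$. By Lemma 8, we have $L\subseteq X_p$ and $R\subseteq X_h$, the sets $L\cup X_h$ and $R\cup X_p$ are free, and $L$ is adjacent to $X_h$.

We reduce from positive one-in-three satisfiability (Garey and Johnson 1979). For each occurrence of a variable $p$ in a clause $c$, create two *cells* $(p,c^+)$ and $(p,c^-)$. Let $n$ be the number of cells and $K=3n$. We create *items*, which are *heavy*, of weight $K+1$, or *light*, of weight $K$.

- If $p$ occurs in $c_1,\dots,c_d$, arrange its cells in the cycle $c_1^+,c_1^-,\dots,c_d^+,c_d^-$. Each of the $2d$ edges of this cycle is a *left item*, available to its two ends. The edges from $c_j^+$ to $c_j^-$ are heavy, and the others are light.
- Each $h\in\{c^+,c^-\}$ has three *right items*, available to its three cells. Exactly one is heavy if $h=c^+$, and exactly two are heavy if $h=c^-$.

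There are $n$ items on each side, half of them heavy. An *assignment* is a tuple $(p,h,a,b)$ in which $(p,h)$ is a cell and $a,b$ are a left and a right item available to it. Its weight is the product of the weights of $a$ and $b$. A *packing* is a set of assignments that repeats no cell and no item.

A packing with fewer than $n$ assignments has weight at most $(n-1)(K+1)^2<nK^2$. A packing with $n$ assignments has weight $nK^2+nK+u$, where $u\le n/2$ counts the cells with two heavy items. We have $u=n/2$ exactly when the two items have equal weight in every cell.

The left items of $p$ can be distributed in only two ways. Either all its $+$ cells and no $-$ cells receive heavy items, which we read as "$p$ is true", or the reverse holds. The right items can match these weights exactly when each clause has one true variable. Hence the maximum packing weight is $nK^2+nK+n/2$ if and only if the instance is positive.

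Give the attributes $p,h,a,b$ the carriers $X_p,X_h,L,R$. To represent the weight of $a$, there are two cases.

- If $r\in L$, the value of $r$ includes $a$, and we give it the weight of $a$.
- Otherwise $L$ contains a component of $\Gamma-E$, which is free. We make it the carrier of an extra attribute, which ranges from $1$ to the weight of $a$.

Treat $b$ and $R$ in the same way. Let $T$ be the resulting set of tuples. It is defined by conditions on the linked pairs $(a,p)$, $(a,h)$ and $(b,h)$, and on the linked pairs formed by an extra attribute and its item. So Lemma 13 applies.

The tuples arising from one assignment differ on free sets. They are pairwise compatible, and their total weight is that of the assignment. Now consider tuples from two different assignments.

- If they share the cell, they agree on $B$. They differ on $L\supseteq A\setminus B$ or on $R\supseteq C\setminus B$. Since $B$ has closure $E$, they are incompatible.
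- If they share the left item but not the cell, they have the same $p$ and different $h$. They agree on $A$, which misses $X_h$, $R$ and the extra carriers. They differ on $B\setminus A$, so they are incompatible. A shared right item is symmetric, with $C$ in place of $A$.
- If they share no cell and no item, their difference set is $L\cup X_h$, or $R\cup X_p$, or the union of these. They are compatible.

Thus the upper bound determines the maximum packing weight. ∎

### 5.3 Comparison of the Two Bounds

**Corollary 1.** *Unless $\mathrm P=\mathrm{NP}$, the pair of bounds of $g$ is computable in polynomial time if and only if $g$ has no obstruction.*

*Proof.* By Theorems 2, 3 and 4, it suffices to show that a strong cycle gives a crossing. By Theorem 1, there are inequivalent atoms $F,G$ that attack each other. Since $F^\circ\subseteq F^+$, the atom $F$ is active and $D_F\subseteq Q_F$. Thus $G$ touches $Q_F$, and $F$ reaches $G$ by (3). Symmetrically, $G$ reaches $F$. ∎

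The lower bound can be strictly easier. The second and third queries of Example 2 have no strong cycle, so all their lower bounds are tractable. The upper bound is NP-hard for the second. For the third, it is tractable for COUNT and NP-hard for $\mathrm{SUM}(y)$.

## 6 Conclusion

We have classified the data complexity of range semantics for COUNT and nonnegative SUM over all self-join-free conjunctive queries with primary keys. The lower bound is tractable in the absence of a strong attack cycle. The upper bound is tractable in the absence of a crossing, a triad and a loaded split. All other cases are NP-hard. There is at most one stem per atom, and the criteria involve only closures and connected components, so they can be checked in time polynomial in the size of the query.

Both algorithms rely on nonnegative weights. Our results do not cover AVG, sums of numbers of both signs, or queries with self-joins.
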